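\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\hH{{H\!H}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\bB{{\mathbb B}}
\def\bH{{\mathbb H}}
\def\bD{{\bf D}}
\def\PM{M^{[0,1]}}
\def\intM{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newenvironment{stmt}[1]{\par\vspace{3mm}\noindent{\bf #1.}\ \slshape}{\par\vspace{3mm}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\vspace{3mm}}

\title{Loop Homology and Hochschild Cohomology:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the rational loop homology of a 1-connected closed manifold is isomorphic, as an algebra, to the Hochschild cohomology of its cochains. The point is that multiplication by a loop homology class makes sense on the space of all paths, where it does not move the end points. No model of the Gysin map or of the composition of loops is needed. The argument extends to every field, and the Sullivan and Lie descriptions of the loop product follow from it.
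\end{abstract}

\vspace{5mm}\noindent{\bf AMS Classification}: 55P50, 55P35, 55P62, 16E40

\vspace{2mm}\noindent{\bf Key words}: Loop product, Hochschild cohomology, Yoneda product, Eilenberg--Moore theorem, rational homotopy.

\section{Introduction and statements}

Throughout, $M$ is a 1-connected closed oriented smooth manifold of dimension $m$, $LM$ is its free loop space, and coefficients lie in a field $k$. Chas and Sullivan \cite{CS} introduced on $\bH_*(LM)=H_{*+m}(LM)$ the {\em loop product}
$$\bH_p(LM)\otimes \bH_q(LM)\to \bH_{p+q}(LM)\,,\qquad a\otimes b\mapsto a\bullet b\,.$$
Write $C^*M$ for the singular cochains of $M$ and $A_{PL}(M)$ for its polynomial forms. Our purpose is a short proof of the main theorem of F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV}.

\begin{stmt}{Theorem A}
If $k$ has characteristic zero, there are isomorphisms of graded algebras
$$\hH^*(C^*M,C^*M)\cong \hH^*(A_{PL}(M),A_{PL}(M))\xrightarrow{\ \Psi\ }\bH_{-*}(LM)\,.$$
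They are natural for maps that induce an isomorphism in homology and preserve the fundamental class.
\end{stmt}

An isomorphism of this kind was first stated by Cohen and Jones \cite{CJ}, who work with spectra. Merkulov \cite{Mer} obtained it over $\mathbb R$ by iterated integrals, and the proof in \cite{FTV} goes through a Sullivan model of the loop product and then through Lie models. The shortest proof we know is due to F\'elix and Thomas \cite{FT}. It starts from the Lambrechts--Stanley theorem \cite{LS}, which gives a model of $M$ with strict Poincar\'e duality, and builds on it cochain models for the composition of loops and for the Gysin map. Kuribayashi, Menichi and Naito \cite{KMN} treat Gorenstein spaces, by means of the uniqueness of shriek maps and a decomposition of the cup product.

We compute neither of the two products. The algebra ${\cal E}=\Ext_{C^*(M\times M)}(C^*M,C^*M)$ acts on $H_*(LM)$ from the right, by the Eilenberg--Moore theorem. Let $u\in H_m(LM)$ be the fundamental class of the constant loops. We check three facts.
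\begin{enumerate}
\item[a)] $u\bullet b=b$ for all $b$.
\item[b)] The ${\cal E}$-module $H_*(LM)$ is free on $u$. This is Poincar\'e duality.
\item[c)] Each operator $-\bullet b$ is the action of some element of ${\cal E}$. This is because one can attach a loop to a path without moving the ends of the path.
\end{enumerate}
They force $f\mapsto u\cdot f$ to be an isomorphism of algebras. The full proof of Theorem A occupies Sections 2--4 and uses nothing from \cite{FTV}. It does not even use the associativity of the loop product.

The three facts hold in every characteristic, and one more paragraph of algebra gives

\begin{stmt}{Theorem B}
For every field $k$, the graded algebras $\hH^*(C^*M,C^*M)$ and $\bH_{-*}(LM)$ are isomorphic.
\end{stmt}

The difficulties with the original argument for this statement are discussed in \cite{KMN} and \cite{Mo}. Another route to it combines Malm's work \cite{Ma} with \cite{FMT}.

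In \cite{FTV} the algebraic models of the loop product are steps towards Theorem A. Here they are consequences of it, as is the description of the morphism $I:\bH_*(LM)\to H_*(\Omega M)$ given by intersection with a fibre. Thus we also recover the other three lettered theorems of (the arXiv version of) that paper.

\begin{stmt}{Theorem C}
Let $k$ have characteristic zero.

a) The dual of the loop product is given, in terms of the minimal Sullivan model and the diagonal class of $M$, by the explicit formula (\ref{sullivan}) below.

b) Let $L$ be the minimal Lie model of $M$ and $(UL)_a$ the adjoint module. The transpose of the cap product with a fundamental cycle induces an isomorphism of algebras $H^*(L;(UL)_a)\to\bH_{-*}(LM)$.
\end{stmt}

\begin{stmt}{Theorem D}
Let $k$ have characteristic zero and let $\varepsilon:C^*M\to k$ be the augmentation at the base point. There is an isomorphism of algebras $\Psi_0:\hH^*(C^*M,k)\to H_{-*}(\Omega M)$ such that
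$$I\circ\Psi=\Psi_0\circ \hH^*(C^*M,\varepsilon)\,.$$
\end{stmt}

The ingredients have a history. Fact a) is well known. Fact b), in its Hochschild form, is due to F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV0} and to Menichi \cite{Men}, who expressed it as freeness on the fundamental class. The group ${\cal E}$ appears in \cite{KMN}, with a product which the authors expected to be the Yoneda product. The action of loops on paths belongs to Sullivan's open-closed string topology \cite{Su,BCT}, and Klein \cite{Kl} realizes the string topology spectrum by endomorphisms. We join loops by short geodesics as in \cite{HW}. Arguments that play a module structure against a unit are also familiar for the closed-open map of symplectic geometry \cite{Ga}. Our contribution is the remark that c) is a matter of naturality and that, with a) and b), it proves the theorem. We say nothing about brackets or BV operators.

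\vspace{4mm}
Part 1 - The isomorphism

\vspace{1mm}
2. Preliminaries on differential modules

3. The loop product

4. Proof of Theorem A

\vspace{3mm}
Part 2 - Complements

\vspace{1mm}
5. Arbitrary fields

6. Sullivan and Lie models

7. Intersection with a fibre

\section{Preliminaries on differential modules}

\subsection{Cochains}

We use upper degrees, write $V^\vee$ for the graded dual of $V$, and follow the Koszul sign rule. The groups $H_n(LM)$ and $H_n(\Omega M)$ are finite dimensional, and we regard homology classes as linear forms on cohomology.

The letter $\cC$ stands either for $A_{PL}$, in characteristic zero, or for the normalized singular cochains $C^*$. Only the first is needed for Theorem A. The ideal $\cC(X,X')\subset\cC(X)$ of cochains vanishing on $X'$ computes $H^*(X,X')$. In characteristic zero the two functors are joined by natural quasi-isomorphisms of differential graded algebras \cite[Corollary 10.10]{FHT}.

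\subsection{Ext, Tor and duality}

We recall some standard facts (\cite[\S6]{FHT}, \cite{Ke}). Let $R$ be a differential graded algebra. Modules are differential graded, and on the left unless otherwise stated. The morphisms $N\to N'$ of all degrees in the derived category $\bD(R)$ form $\Ext_R(N,N')$, and their composition is the Yoneda product. A chain of module maps whose backward arrows are quasi-isomorphisms defines such a morphism.

If $N$ is semifree, then $\Hom_R(N,-)$ preserves quasi-isomorphisms and its cohomology is $\Ext_R(N,-)$. If $P$ is a semifree right module, then $P\otimes_R-$ preserves quasi-isomorphisms, so that $H(P\otimes_R-)=\Tor^R(P,-)$ is a functor on $\bD(R)$. A quasi-isomorphism of algebras induces an equivalence of derived categories, compatible with $\Tor$.

\begin{stmt}{Lemma 1}
Let $R\to B$ be a morphism of differential graded algebras with $H(B)$ finite dimensional. Let $\intM:B\to k$ be a chain map such that $(x,y)\mapsto\intM xy$ is nondegenerate on $H(B)$. Choose a semifree resolution $\eta:P\to B$ of right $R$-modules and define $t:P\otimes_RB\to k$ by $t(x\otimes y)=\intM\eta(x)y$. Then for every $R$-module $N$ the map
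$$\Ext_R(N,B)\to H(P\otimes_RN)^\vee\,,\qquad f\mapsto H(t)\circ H(1\otimes f)\,,$$
is bijective.
\end{stmt}

\begin{pf}
We may take $N$ semifree. The adjoint $B\to P^\vee$ of $t$ is a map of $R$-modules, and it is a quasi-isomorphism by nondegeneracy. Hence so is $\Hom_R(N,B)\to\Hom_R(N,P^\vee)=(P\otimes_RN)^\vee$, which is the map $f\mapsto t\circ(1\otimes f)$.
\end{pf}

\subsection{Hochschild cohomology}

For a differential graded algebra $A$ put $A^e=A\otimes A^{op}$, so that $\hH^*(A,A)=\Ext_{A^e}(A,A)$. Let $\varphi:Q\to A$ be a semifree resolution of bimodules, and let $c:Q\to Q\otimes_AQ$ be a bimodule chain map with $(\varphi\otimes\varphi)c=\varphi$. The Yoneda product of two cocycles $f,g:Q\to A$ is represented by
\begin{equation}\label{cup}
f\cup g=(f\otimes_Ag)\circ c\,.
\end{equation}
Indeed $f\cup g=f\circ\hat g$ with $\hat g=(1\otimes g)c:Q\to Q$. Moreover $\varphi\hat g=g(\varphi\otimes1)c$ is homotopic to $g$, since $(\varphi\otimes1)c$ lifts the identity of $A$.

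For the bar resolution $Q=\bB(A;A;A)$, with $c$ the deconcatenation, (\ref{cup}) is the usual cup product. So the cup product is the Yoneda product, and the algebra $\hH^*(A,A)$ is invariant under quasi-isomorphisms of $A$.

\subsection{The Eilenberg--Moore map}

Let $Y'\subset Y$ be a subspace, and let $\eta:P\to\cC(Y')$ be a semifree resolution of right $\cC(Y)$-modules. For any map $p:E\to Y$ put $E'=p^{-1}(Y')$ and define the chain map
$$\kappa_E:P\otimes_{\cC(Y)}\cC(E)\to\cC(E')\,,\qquad x\otimes y\mapsto p^*\eta(x)\cdot y|_{E'}\,.$$
The same formula serves for pairs of spaces over $Y$. It shows that {\sl $\kappa$ is natural for maps of pairs over $Y$ and commutes with right multiplication by cochains.} For this, $p$ need not be a fibration.

The Eilenberg--Moore theorem \cite[\S7]{FHT} states that $\kappa_E$ is a quasi-isomorphism if $p$ is a fibration, $Y$ and $Y'$ are 1-connected, and $Y$, $Y'$ and the fibre have homology of finite type. We apply it only to path fibrations.

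\section{The loop product}

\subsection{Attaching a loop to a path}

Give $M$ a riemannian metric. Let $U\subset M\times M$ be the set of pairs whose distance is less than the injectivity radius; it is a tubular neighborhood of the diagonal $\Delta M$. Choose a cocycle $\tau\in\cC^m(M\times M,M\times M-\Delta M)$ representing the Thom class. Its image in $H^m(M\times M)$ is the diagonal class \cite[Theorem 11.11]{MS}
$$T=\sum_i(-1)^{|a_i|}\,a_i\otimes a_i^{\#}\,,$$
where $(a_i)$ and $(a_i^\#)$ are bases of $H^*(M)$ with $\langle a_ia_j^\#,[M]\rangle=\delta_{ij}$.

Let $X\subset\PM$ be the space of paths whose pair of end points lies in a given subset of $M\times M$. The main cases are $X=\PM$ and $X=LM$. Define
$$e:X\times LM\to M\times M\,,\qquad e(\alpha,\beta)=(\alpha(1),\beta(0))\,.$$
The open sets $W=e^{-1}(U)$ and $O=e^{-1}(M\times M-\Delta M)$ cover $X\times LM$. For $(\alpha,\beta)\in W$ let $\ell$ be the minimal geodesic from $\alpha(1)$ to $\beta(0)$, and put
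$$\gamma(\alpha,\beta)=\alpha*\ell*\beta*\ell^{-1}\,.$$
{\sl This path has the same end points as $\alpha$.} In particular $\gamma$ maps $W$ to $X$.

Let $b\in\bH_q(LM)$, and represent it by a chain map $b:\cC(LM)\to k$. We denote by $Z_b(X)$ the following chain of maps:
\begin{equation}\label{Z}
\begin{split}
\cC(X)&\xrightarrow{\ \gamma^*\ }\cC(W)\xrightarrow{\ \tau\ }\cC(W,W\cap O)\xleftarrow{\ \simeq\ }\cC(X\times LM,O)\longrightarrow\cC(X\times LM)\\
&\xleftarrow{\ \simeq\ }\cC(X)\otimes\cC(LM)\xrightarrow{\ (-1)^{mq}\,1\otimes b\ }\cC(X)\,.
\end{split}
\end{equation}
The arrow marked $\tau$ is $y\mapsto(-1)^{m|y|}\,y\cdot e^*\tau$. The backward arrows are the restriction and the cross product $y\otimes w\mapsto pr_1^*y\cdot pr_2^*w$. They are quasi-isomorphisms by excision and by the K\"unneth theorem.

\subsection{Definition of the product}

Take $X=LM$. The arrows of (\ref{Z}) other than the last one induce a map of degree $m$,
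$$\delta:H^*(LM)\to H^*(LM)\otimes H^*(LM)\,.$$
Since $e$ is a fibration, the inclusion $LM\times_MLM\subset W$ is a homotopy equivalence. On this subspace $\gamma$ is homotopic to the composition of loops. So $\delta$ is the usual dual of the loop product (\cite{CJ}, \cite[\S3.1]{FTV}): pull back along the composition, apply the Thom isomorphism, and extend by excision. The loop product itself is
\begin{equation}\label{prod}
a\bullet b=(-1)^{mq}(a\otimes b)\circ\delta=a\circ H(Z_b(LM))\,,\qquad b\in\bH_q(LM)\,.
\end{equation}
The sign is the customary one that accompanies the shift of degrees (compare \cite[\S2]{KMN}).

Let $\sigma:M\to LM\subset\PM$ be the inclusion of the constant paths, and put $u=\sigma_*[M]\in\bH_0(LM)$.

\begin{stmt}{Lemma 2}
For every $b\in\bH_q(LM)$ we have $u\bullet b=b$.
\end{stmt}

\begin{pf}
Let $\iota=\sigma\times1:M\times LM\to LM\times LM$. On $\iota^{-1}(W)$ the map $\gamma\iota$ is homotopic to the projection onto $LM$: shrink $\ell$ to its end point $\beta(0)$. Hence, for $y\in H^*(LM)$ and $ev(\beta)=\beta(0)$,
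$$\iota^*\delta(y)=(1\times ev)^*T\cdot(1\otimes y)=\sum_i(-1)^{|a_i|}\,a_i\otimes ev^*(a_i^\#)\,y\,.$$
Applying $[M]\otimes1$ gives $(u\otimes1)\delta=(-1)^m\,\mathrm{id}$. Since $u\otimes b=(-1)^{m(q+m)}\,b\circ(u\otimes1)$, the result follows from (\ref{prod}).
\end{pf}

\section{Proof of Theorem A}

Put $R=\cC(M\times M)$ and $A=\cC(M)$, with $R$ acting on $A$ through $\Delta^*$. Choose a semifree resolution $\eta:P\to A$ of right $R$-modules and a chain map $\intM:A\to k$ representing $[M]$.

The end points make $\PM$ a fibration over $M\times M$, and its part over $\Delta M$ is $LM$. The map $\sigma^*:\cC(\PM)\to A$ is a quasi-isomorphism of $R$-modules, by which we identify these two objects of $\bD(R)$. The Eilenberg--Moore theorem then gives an isomorphism
$$\kappa:H(P\otimes_RA)\xrightarrow{\ \cong\ }H^*(LM)\,.$$
Each $f\in\Ext_R(A,A)$ therefore acts on $H^*(LM)$ by $f_\sharp=\kappa\circ H(1\otimes f)\circ\kappa^{-1}$, and $(fg)_\sharp=f_\sharp g_\sharp$. We define
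$$\Psi:\Ext^*_R(A,A)\to\bH_{-*}(LM)\,,\qquad\Psi(f)=u\circ f_\sharp\,.$$

\begin{stmt}{Lemma 3}
The map $\Psi$ is bijective.
\end{stmt}

\begin{pf}
The map $\sigma:M\to\PM$ is a map over $M\times M$. By naturality of $\kappa$, the composite $\sigma^*\kappa:H(P\otimes_RA)\to H^*(M)$ is induced by $x\otimes y\mapsto\eta(x)y$. In the notation of Lemma 1 this gives $u\circ\kappa=H(t)$, so that
\begin{equation}\label{Psi}
\Psi(f)\circ\kappa=H(t)\circ H(1\otimes f)\,.
\end{equation}
By Poincar\'e duality, Lemma 1 applies with $B=N=A$.
\end{pf}

\begin{stmt}{Lemma 4}
For each $b\in\bH_*(LM)$ there is $f_b\in\Ext_R(A,A)$ such that $a\bullet b=a\circ(f_b)_\sharp$ for all $a$.
\end{stmt}

\begin{pf}
View $\PM\times LM$ and its subspaces as spaces over $M\times M$ by $(\alpha,\beta)\mapsto(\alpha(0),\alpha(1))$. Then $\gamma$ is a map over $M\times M$. Each arrow of $Z_b(\PM)$ is induced by a map over $M\times M$, or multiplies on the right by a cochain, or acts on the factor $\cC(LM)$ alone. So all the arrows are $R$-linear, and $Z_b(\PM)$ defines an element
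$$f_b\in\Ext_R(\cC(\PM),\cC(\PM))=\Ext_R(A,A)\,.$$
The parts over $\Delta M$ of the spaces in $Z_b(\PM)$ are the spaces in $Z_b(LM)$. By Section 2.4 the maps $\kappa$, with $\kappa\otimes1$ at the term $\cC(\PM)\otimes\cC(LM)$, form a commutative ladder
$$P\otimes_RZ_b(\PM)\longrightarrow Z_b(LM)\,.$$
In both rows the backward arrows are quasi-isomorphisms. Passing to cohomology we get $(f_b)_\sharp=H(Z_b(LM))$, and (\ref{prod}) concludes.
\end{pf}

\begin{stmt}{Theorem 1}
The map $\Psi:\Ext^*_R(A,A)\to\bH_{-*}(LM)$ is an isomorphism of algebras, from the Yoneda product to the loop product. Its inverse is $b\mapsto f_b$.
\end{stmt}

\begin{pf}
By Lemmas 4 and 2, $\Psi(f_b)=u\bullet b=b$. Since $\Psi$ is bijective, $f_{\Psi(g)}=g$ for every $g$. Therefore
$$\Psi(f)\bullet\Psi(g)=\Psi(f)\circ g_\sharp=u\circ f_\sharp\circ g_\sharp=\Psi(fg)\,,$$
and clearly $\Psi(1)=u$.
\end{pf}

\begin{pf}[End of the proof of Theorem A]
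Take $\cC=A_{PL}$. The cross product $A^e=A\otimes A\to R$ is a quasi-isomorphism of algebras, and its composite with $\Delta^*$ is the multiplication of $A$. Hence, as algebras,
$$\Ext_R(A,A)\cong\Ext_{A^e}(A,A)=\hH^*(A,A)\cong\hH^*(C^*M,C^*M)\,,$$
by Sections 2.1--2.3. These isomorphisms and $\Psi$ are built from the functor $\cC$, the path fibration and the class $[M]$ only, which gives the naturality.
\end{pf}

\section{Arbitrary fields}

Take $\cC=C^*$. The algebra $A$ is no longer commutative, but Theorem 1 holds as proved. So Theorem B follows from the next lemma, whose proof is a standard Morita argument (compare \cite{Ke}).

\begin{stmt}{Lemma 5}
The graded algebras $\hH^*(A,A)$ and $\Ext_R(A,A)$ are isomorphic.
\end{stmt}

\begin{pf}
The Eilenberg--Zilber shuffle map is a morphism of coalgebras \cite[\S4]{FHT}. It gives quasi-isomorphisms of algebras
$$A\otimes A\longrightarrow(C_*M\otimes C_*M)^\vee\longleftarrow R\,,$$
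under which the two factors $A_1,A_2$ of $A\otimes A$ correspond to $pr_1^*A$ and $pr_2^*A$. Let $K$ be a semifree $A\otimes A$-module corresponding to $A\in\bD(R)$, so that $\Ext_R(A,A)\cong\Ext_{A\otimes A}(K,K)$. Let $z\in K$ be a cocycle corresponding to $1$. The module $K$ is semifree over each $A_i$. Since $pr_i\Delta=\mathrm{id}$, both maps $A_i\to K$, $a\mapsto az$, are quasi-isomorphisms.

For $i=2$ this shows that evaluation at $z$ is a quasi-isomorphism $\End_{A_2}(K)\to K$. For $i=1$ it then shows that the action $\lambda:A=A_1\to\End_{A_2}(K)$ is a quasi-isomorphism of algebras, hence of $A$-bimodules.

Now consider the functor $G:\bD(A^e)\to\bD(A\otimes A)$ given by $G(N)=N\otimes_{A_1}K$. It sends $A$ to $K$, and semifree modules to semifree modules. For $N$ semifree, its effect on morphisms $N\to A$ is
$$\Hom_{A^e}(N,A)\xrightarrow{\ \lambda_*\ }\Hom_{A^e}(N,\End_{A_2}(K))=\Hom_{A\otimes A}(G(N),K)\,,$$
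a quasi-isomorphism. Thus $G:\Ext_{A^e}(A,A)\to\Ext_{A\otimes A}(K,K)$ is bijective. It is multiplicative because $G$ is a functor.
\end{pf}

\section{Sullivan and Lie models}

From now on $k$ has characteristic zero and $\cC=A_{PL}$. In this section we replace $A$ by any commutative model $A\xrightarrow{\simeq}A_{PL}(M)$, and $R$ by $A^e=A\otimes A$.

Let $\varphi:Q\to A$ and $c$ be as in Section 2.3, and put $\cL=A\otimes_{A^e}Q$. Then $H(\cL)=\Tor^{A^e}(A,A)$, which $\kappa$ identifies with $H^*(LM)$. A bimodule map $f:Q\to A$ factors through an $A$-linear map $\bar f:\cL\to A$. In the same way $c$ induces $\bar c:\cL\to\cL\otimes_A\cL$. For cocycles $f$ and $g$, formulas (\ref{Psi}) and (\ref{cup}) and Theorem 1 give
\begin{equation}\label{model}
\Psi(f)=\intM\circ\bar f\,,\qquad\Psi(f)\bullet\Psi(g)=\intM\circ(\bar f\otimes_A\bar g)\circ\bar c\,.
\end{equation}
Theorem C consists of two special cases of this.

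\subsection{The Sullivan model}

Let $A=\land V$ be the minimal model of $M$, and let $Q=\land V\otimes\land V\otimes\land\bar V$ be the relative Sullivan model of its multiplication. Then $\cL=\land V\otimes\land\bar V$ is the usual model of $LM$ \cite[\S15]{FHT}. The map $c$ exists by lifting $\varphi$ through the surjective quasi-isomorphism $Q\otimes_AQ\to A$.

By Lemma 1 with $R=B=A^e$ and $N=A$, the space $\Ext^m_{A^e}(A,A^e)$ is one dimensional. It is spanned by the class of a map $\mu_T:Q\to A^e$ satisfying
\begin{equation}\label{mu}
(\intM\otimes\intM)\circ\mu_T\simeq\intM\circ\varphi\,.
\end{equation}
The class $T'=[\mu_T(1)]$ thus satisfies $(\intM\otimes\intM)(T'z)=\intM\Delta^*z$ for all $z\in H^*(M\times M)$. So does $T$, because $T\cdot(a\otimes a')=T\cdot(aa'\otimes1)$ \cite[Lemma 11.8]{MS}. Hence $T'=T$, and $\mu_T$ is, up to homotopy, the only $A^e$-linear chain map of degree $m$ with $[\mu_T(1)]=T$.

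\vspace{3mm}
\begin{pf}[Proof of Theorem C a)]
We claim that $\delta$ is induced by
\begin{equation}\label{sullivan}
\cL\xrightarrow{\ \bar c\ }\cL\otimes_A\cL\xleftarrow{\ \varphi\otimes1\ }Q\otimes_{A^e}(\cL\otimes\cL)\xrightarrow{\ \mu_T\otimes1\ }\cL\otimes\cL\,.
\end{equation}
The backward arrow is a quasi-isomorphism since $\cL\otimes\cL$ is semifree over $A^e$. Let $\delta'$ be the map induced by (\ref{sullivan}). For cocycles $f,g:Q\to A$, the map $\bar f\otimes\bar g:\cL\otimes\cL\to A^e$ is $A^e$-linear. Moving it past $\mu_T$ and using (\ref{mu}), we get
\begin{align*}
(\intM\bar f\otimes\intM\bar g)\circ(\mu_T\otimes1)&=(-1)^{m|g|}\,(\intM\otimes\intM)\circ\mu_T\circ(1\otimes\bar f\otimes\bar g)\\
&\simeq(-1)^{m|g|}\,\intM\circ(\bar f\otimes_A\bar g)\circ(\varphi\otimes1)\,.
\end{align*}
By (\ref{model}) and (\ref{prod}) it follows that
$$(\Psi f\otimes\Psi g)\circ\delta'=(-1)^{m|g|}\,\Psi f\bullet\Psi g=(\Psi f\otimes\Psi g)\circ\delta\,.$$
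As $\Psi$ is surjective, $\delta'=\delta$.
\end{pf}

\subsection{The Lie model}

Let $L$ be the minimal Lie model of $M$. It is of finite type and lies in positive lower degrees, and $A=C^*L=(C_*L)^\vee$ is a model of $M$. The canonical twisting cochain $C_*L\to UL$ is acyclic \cite[\S22]{FHT}. Its transpose $(UL)^\vee\to A$ is therefore acyclic as well, and the two-sided twisted tensor product $Q=A\otimes(UL)^\vee\otimes A$ is a semifree resolution of the bimodule $A$. This is the classical Koszul resolution (see \cite{FMT,Ne}). For $c$ we take the map induced by the coproduct of $(UL)^\vee$.

\vspace{3mm}
\begin{pf}[Proof of Theorem C b)]
For this resolution $\cL=A\otimes(UL)^\vee$ is the complex $C^*(L;(UL)_a^\vee)$, and transposition gives
$$\Hom_{A^e}(Q,A)=\Hom((UL)^\vee,C^*L)=\Hom(C_*L,UL)=C^*(L;(UL)_a)\,.$$
The product (\ref{cup}) becomes the convolution product defined by the coalgebra $C_*L$ and the algebra $UL$, which is the product of $C^*(L;(UL)_a)$. Regard $\intM\in A^\vee=C_*L$ as a fundamental cycle. The cap product with it is
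$$A\otimes(UL)^\vee\to A^\vee\otimes(UL)^\vee=C_*(L;(UL)_a^\vee)\,,\qquad a\otimes x\mapsto(\intM a\cdot-)\otimes x\,.$$
Its transpose is $f\mapsto\intM\circ\bar f$. By (\ref{model}) this induces $\Psi$, an isomorphism of algebras.
\end{pf}

\section{Intersection with a fibre}

Let $x_0$ be the base point, $D=\{x\mid(x_0,x)\in U\}$, and $L_DM=ev^{-1}(D)$. Conjugation by the radial geodesics defines $\gamma_0:L_DM\to\Omega M$, and $(ev,\gamma_0):L_DM\to D\times\Omega M$ is a fibre homotopy equivalence. By definition \cite[\S8]{FTV}, the composite
$$H_*(LM)\to H_*(LM,L_{M-x_0}M)\cong H_*(L_DM,L_{D-x_0}M)\cong H_m(D,D-x_0)\otimes H_{*-m}(\Omega M)$$
sends $b$ to $[D]\otimes I(b)$.

Let $u_0\in H_0(\Omega M)$ be the class of the constant loop. Take $X=\Omega M$ in (\ref{Z}), and restrict $\alpha$ to be the constant loop. Then $W$ becomes $L_DM$, $\gamma$ becomes $\gamma_0$ up to homotopy, and $\tau$ becomes the orientation class of $(D,D-x_0)$. The factor $(-1)^{mq}$ is the Koszul sign for evaluating $[D]\otimes I(b)$ on a cross product. Hence
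\begin{equation}\label{I}
I(b)=u_0\circ H(Z_b(\Omega M))\,.
\end{equation}

\begin{pf}[Proof of Theorem D]
The quasi-isomorphisms of Section 2.1 preserve augmentations, so we may work with $A=A_{PL}(M)$. The resolution $\bB(A;A;k)=\bB(A;A;A)\otimes_Ak$ identifies $\hH^*(A,k)$ with $\Ext_A(k,k)$. The cup product becomes the Yoneda product, as in Section 2.3. The map $\hH^*(A,\varepsilon)$ becomes the map
$$\chi:\Ext_{A^e}(A,A)\to\Ext_A(k,k)$$
induced by the derived tensor product with $k$ over the second factor of $A^e$.

We first construct $\Psi_0$ by repeating Section 4. Let $F$ be the space of paths ending at $x_0$, fibred over $M$ by $\alpha\mapsto\alpha(0)$ with fibre $\Omega M$. Restriction to the constant path identifies $\cC(F)$ with $k$ in $\bD(A)$. So $\kappa$ identifies $\Tor^A(k,k)$ with $H^*(\Omega M)$, and each $g\in\Ext_A(k,k)$ acts on $H^*(\Omega M)$ by an operator $g_\sharp$. Put $\Psi_0(g)=u_0\circ g_\sharp$. This is a bijection, by Lemma 1 with $R=A$ and $B=N=k$.

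The composition $F\times\Omega M\to F$ is a map over $M$. So for $v\in H_*(\Omega M)$ the chain
$$\cC(F)\longrightarrow\cC(F\times\Omega M)\xleftarrow{\ \simeq\ }\cC(F)\otimes\cC(\Omega M)\xrightarrow{\ 1\otimes v\ }\cC(F)$$
defines $g_v\in\Ext_A(k,k)$. By naturality of $\kappa$, the class $a\circ(g_v)_\sharp$ is the Pontryagin product $av$. Since $u_0v=v$, the proof of Theorem 1 shows that $\Psi_0$ is an isomorphism of algebras.

It remains to use the ladder of Lemma 4 twice, for $\{x_0\}\subset M$. First view the spaces in $Z_b(\PM)$ over $M$ by $\alpha\mapsto\alpha(1)$. Their fibres over $x_0$ are the spaces in $Z_b(F)$. The maps $\kappa$ are linear for the other action of $A$, because $A_{PL}$ is commutative. At both ends of the ladder they respect the identifications with $k$, by naturality for $\sigma$. Hence $\chi(f_b)$ is the class of $Z_b(F)$.

Next view the spaces in $Z_b(F)$ over $M$ by $\alpha\mapsto\alpha(0)$. Their fibres are the spaces in $Z_b(\Omega M)$, so $\chi(f_b)_\sharp=H(Z_b(\Omega M))$. By (\ref{I}) we obtain $\Psi_0(\chi(f_b))=I(b)$. Since $f_b=\Psi^{-1}(b)$, this is the required equality.
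\end{pf}

\begin{thebibliography}{FTV0}
\small

\bibitem[BCT]{BCT} A. J. Blumberg, R. L. Cohen and C. Teleman, {\it Open-closed field theories, string topology, and Hochschild homology}, arXiv:0906.5198.

\bibitem[CS]{CS} M. Chas and D. Sullivan, {\it String topology}, arXiv:math/9911159.

\bibitem[CJ]{CJ} R. L. Cohen and J. D. S. Jones, {\it A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002), 773--798.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FMT]{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, {\it Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra 199 (2005), 43--59.

\bibitem[FT]{FT} Y. F\'elix and J.-C. Thomas, {\it Rational BV-algebra in string topology}, Bull. Soc. Math. France 136 (2008), 311--327.

\bibitem[FTV0]{FTV0} Y. F\'elix, J.-C. Thomas and M. Vigu\'e-Poirrier, {\it The Hochschild cohomology of a closed manifold}, Publ. Math. IH\'ES 99 (2004), 235--252.

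\bibitem[FTV]{FTV} Y. F\'elix, J.-C. Thomas and M. Vigu\'e-Poirrier, {\it Rational string topology}, J. Eur. Math. Soc. 9 (2007), 123--156. Section numbers refer to arXiv:math/0406593.

\bibitem[Ga]{Ga} S. Ganatra, {\it Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[HW]{HW} N. Hingston and N. Wahl, {\it Product and coproduct in string topology}, arXiv:1709.06839.

\bibitem[Ke]{Ke} B. Keller, {\it Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[Kl]{Kl} J. R. Klein, {\it Fiber products, Poincar\'e duality and $A_\infty$-ring spectra}, arXiv:math/0306350.

\bibitem[KMN]{KMN} K. Kuribayashi, L. Menichi and T. Naito, {\it Derived string topology and the Eilenberg--Moore spectral sequence}, arXiv:1211.6833.

\bibitem[LS]{LS} P. Lambrechts and D. Stanley, {\it Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ecole Norm. Sup. 41 (2008).

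\bibitem[Ma]{Ma} E. J. Malm, {\it String topology and the based loop space}, arXiv:1103.6198.

\bibitem[Men]{Men} L. Menichi, {\it Batalin--Vilkovisky algebra structures on Hochschild cohomology}, arXiv:0711.1946.

\bibitem[Mer]{Mer} S. A. Merkulov, {\it De Rham model for string topology}, Int. Math. Res. Not. 2004, no. 55, 2955--2981.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, {\it Characteristic Classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Mo]{Mo} S. Moriya, {\it On Cohen--Jones isomorphism in string topology}, arXiv:2003.03704.

\bibitem[Ne]{Ne} C. Negron, {\it The cup product on Hochschild cohomology via twisting cochains and applications to Koszul rings}, arXiv:1304.0527.

\bibitem[Su]{Su} D. Sullivan, {\it Open and closed string field theory interpreted in classical algebraic topology}, in Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser. 308, 2004.

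\end{thebibliography}

\end{document}
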